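\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\eps}{\varepsilon}
\newcommand{\pw}[1]{\boldsymbol{#1}^{q}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}
\title[A short existence proof in noncylindrical domains]
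{A short existence proof for doubly nonlinear systems in arbitrary
noncylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Sch\"atzler, Scheven,
Siltakoski and Stanko on the existence of variational solutions to
\[
 \partial_t\big(|u|^{q-1}u\big)-\Div\big(D_\xi f(x,u,Du)\big)=-D_uf(x,u,Du)
\]
in a bounded noncylindrical domain $E\subset\R^{n+1}$, where $q>0$ and $f$ is a
convex, $p$-coercive integrand of $p$-growth. The solution is the limit of a
single penalized minimizing movements scheme. Energy bounds, compactness and the
variational inequality all come from one discrete inequality, tested in three
ways. The argument covers every $p>1$ and every relatively open $E$, so the
hypotheses $p>\frac{n(q+1)}{n+q+1}$ and $\Leb^{n+1}(\partial E)=0$ of the
original theorem can be dropped.
\end{abstract}
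\maketitle

\section{Introduction}
This paper deals with the Cauchy--Dirichlet problem for systems modeled on
\[
 \partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\big)=0,
 \qquad q\in(0,\infty),\quad p\in(1,\infty),
\]
in a bounded subset $E$ of space-time whose time slices may grow, shrink or jump.
We use the notion of variational solution, which originates with Lichnewsky and
Temam \cite{LT}.

Let us first recall the relevant existence results. In cylinders, the classical
reference for doubly nonlinear systems is Alt and Luckhaus \cite{AL}. B\"ogelein,
Duzaar, Marcellini and Scheven \cite{BDMS} later constructed variational
solutions by a nonlinear form of De Giorgi's minimizing movements \cite{DG}.

In noncylindrical domains, Gianazza and Savar\'e \cite{GS} applied minimizing
movements to linear equations on nondecreasing sets. Calvo, Novaga and Orlandi
\cite{CNO} treated equations of $p$-Laplace type in Lipschitz domains by solving
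them on a stack of thin cylinders. For $q=1$, B\"ogelein, Duzaar, Scheven and
Singer \cite{BDSS} reached all domains with $\Leb^{n+1}(\partial E)=0$.

Finally, Sch\"atzler, Scheven, Siltakoski and Stanko considered general $q>0$,
first in nondecreasing domains \cite{SSSS1}, and then in all domains with
$\Leb^{n+1}(\partial E)=0$, provided that
$p>\max\{1,\frac{n(q+1)}{n+q+1}\}$ \cite[Theorem~2.2]{SSSS2}. Their proof of the
latter result, the only one known to us, has two layers. The first is the
existence and time continuity of solutions in cylinders, which is taken from
\cite{SSSS1} and needs a time discretization and a compactness argument of its
own. In the second, such solutions are glued together, and compactness is proved
again, now by a mollification in time and the Gagliardo--Nirenberg inequality.

We show that one layer suffices. We run minimizing movements in a fixed cylinder
containing $E$ and penalize the deviation from the boundary datum outside $E$. No
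parabolic existence or regularity theorem is used, and there is only one passage
to the limit. The penalty acts on the whole complement of $E$, so the size of
$\partial E$ is irrelevant. In the compactness proof, the error caused by a
cut-off function telescopes in time. Hence no higher integrability is needed, and
the lower bound on $p$ disappears.

The ingredients have well-known origins. The nonlinear time step is that of
\cite{BDMS,SSSS1}. Penalizing the complement of the domain is a classical device,
see Lions \cite{Lions}; as far as we recall, it is already coupled with minimizing
movements in the linear setting of \cite{DG,GS}. Lemma~\ref{lem:step} is the
three-point inequality of Chen and Teboulle \cite{CT}, a relative of the discrete
evolution variational inequality in \cite[Chapter~4]{AGS}. Compactness via time
translates goes back to \cite{AL}, and localization to interior cylinders is also
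used in \cite{CNO,SSSS2}. Our contribution is to combine these ideas so that
Lemma~\ref{lem:step} carries the entire proof, in particular the local estimate
in Lemma~\ref{lem:shift}.

\section{Setting and main results}
\subsection{Notation and assumptions}
We adopt the setting of \cite{SSSS2}. Throughout, $p\in(1,\infty)$,
$q\in(0,\infty)$ and $T\in(0,\infty)$, the set $\Omega\subset\R^n$ is open and
bounded, and $\Omega_\tau:=\Omega\times[0,\tau)$. The domain $E$ is a relatively
open subset of $\Omega_T$, with slices $E^t:=\{x:(x,t)\in E\}$. Maps take values
in $\R^N$, $N\ge1$, and we omit the target from the notation for function spaces.
The problem under consideration is
\begin{equation}\label{eq:system}
 \left\{\begin{array}{cl}
 \partial_t\big(|u|^{q-1}u\big)-\Div\big(D_\xi f(x,u,Du)\big)=-D_uf(x,u,Du)
   &\text{in }E,\\[3pt]
 u(\cdot,t)=u_\ast&\text{on }\partial E^t,\\[3pt]
 u(\cdot,0)=u_o&\text{in }E^0,
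 \end{array}\right.
\end{equation}
with data
\begin{equation}\label{eq:data}
 u_o\in L^{q+1}(\Omega),\qquad u_\ast\in L^{q+1}(\Omega)\cap W^{1,p}(\Omega).
\end{equation}
For some $0<\nu\le L$ and $G\in L^1(\Omega)$, the integrand
$f\colon\Omega\times\R^N\times\R^{Nn}\to[0,\infty)$ satisfies
\begin{equation}\label{eq:f}
 \left\{\begin{array}{l}
 f\text{ is measurable in $x$, and convex in $(u,\xi)$ for a.e.~$x$},\\[3pt]
 \nu|\xi|^p\le f(x,u,\xi)\le L\big(|\xi|^p+|u|^p+G(x)\big)
 \text{ for a.e.~$x$ and all $(u,\xi)$}.
 \end{array}\right.
\end{equation}
We write $W^{1,p}_{u_\ast}(\Omega):=u_\ast+W^{1,p}_0(\Omega)$ and
\[
 V^p_q(E):=\big\{v\in L^p\big(0,T;W^{1,p}_{u_\ast}(\Omega)\big)\cap
 L^{q+1}(\Omega_T): v=u_\ast\text{ a.e.~in }\Omega_T\setminus E\big\}.
\]
A \emph{comparison map} is a map $v\in V^p_q(E)$ with
$\partial_tv\in L^{q+1}(\Omega_T)$. We identify it with its representative in
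$C^0([0,T];L^{q+1}(\Omega))$. For $y,z\in\R^N$, let $\pw{y}:=|y|^{q-1}y$ and
\[
 \bb[y,z]:=\tfrac1{q+1}|z|^{q+1}-\tfrac1{q+1}|y|^{q+1}-\pw{y}\cdot(z-y).
\]
For maps $z,w$ on $\Omega$ we abbreviate
\[
 F(w):=\int_\Omega f(x,w,Dw)\dx,\qquad
 \BB[z,w]:=\int_\Omega\bb[z,w]\dx,\qquad
 \|w\|:=\|w\|_{L^{q+1}(\Omega)}.
\]

\begin{definition}[{\cite[Definition~2.1]{SSSS2}}]\label{def:sol}
A map $u\in L^\infty(0,T;L^{q+1}(\Omega))\cap V^p_q(E)$ is a \emph{variational
solution} to \eqref{eq:system} if, for a.e.~$\tau\in(0,T)$ and all comparison
maps $v$,
\begin{equation}\label{eq:VI-E}
\begin{aligned}
 &\int_{E^\tau}\bb[u(\tau),v(\tau)]\dx+\iint_{E\cap\Omega_\tau}f(x,u,Du)\dx\dt\\
 &\quad\le\iint_{E\cap\Omega_\tau}\big[f(x,v,Dv)
   +\partial_tv\cdot(\pw{v}-\pw{u})\big]\dx\dt+\int_{E^0}\bb[u_o,v(0)]\dx.
\end{aligned}
\end{equation}
\end{definition}

\subsection{Main results}
The existence theorem reads as follows.

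\begin{theorem}\label{thm:main}
Let $p>1$ and $q>0$, let $E\subset\Omega_T$ be relatively open, and assume
\eqref{eq:data} and \eqref{eq:f}.
\begin{enumerate}
\item[(i)] There are $u\in L^\infty(0,T;L^{q+1}(\Omega))\cap V^p_q(E)$ and a null
set $Z\subset(0,T)$ such that
\begin{equation}\label{eq:VI}
\begin{aligned}
 &\BB[u(\tau),v(\tau)]+\int_0^\tau F(u)\dt\\
 &\qquad\le\int_0^\tau F(v)\dt
  +\iint_{\Omega_\tau}\partial_tv\cdot(\pw{v}-\pw{u})\dx\dt+\BB[u_o,v(0)]
\end{aligned}
\end{equation}
for all $\tau\in(0,T)\setminus Z$ and all comparison maps $v$.
\item[(ii)] Let $u$ be given by \textup{(i)} for the initial datum
$u_o\chi_{E^0}+u_\ast\chi_{\Omega\setminus E^0}$. Then \eqref{eq:VI-E} holds for
all $\tau\in(0,T)\setminus Z$ and all comparison maps that take the boundary
values at time zero, that is,
\begin{equation}\label{eq:t0}
 v(0)=u_\ast\quad\text{a.e.~in }\Omega\setminus E^0.
\end{equation}
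\end{enumerate}
\end{theorem}

The proof of \cite[Theorem~2.2]{SSSS2} ends with inequality \eqref{eq:VI}, which
is then identified with \eqref{eq:VI-E}; condition \eqref{eq:t0} is implicit in
this identification. If \eqref{eq:t0} is regarded as part of the notion of
comparison map, then (ii) gives a variational solution for every $E$. If it is
not, the next result shows that nothing is lost.

\begin{proposition}\label{prop:necessary}
Assume \eqref{eq:data} and \eqref{eq:f}. If some comparison map violates
\eqref{eq:t0}, then no map satisfies Definition~\ref{def:sol} as literally stated.
\end{proposition}

On either reading, therefore, Theorem~\ref{thm:main} contains
\cite[Theorem~2.2]{SSSS2} in every case in which that statement is true.

\begin{remark}
Condition \eqref{eq:t0} is automatic if $\Leb^n(E^t\setminus E^0)\to0$ as
$t\downarrow0$. Indeed, for a.e.~$t$ H\"older's inequality gives
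\[
 \int_{\Omega\setminus E^0}|v(t)-u_\ast|\dx
 \le\Leb^n(E^t\setminus E^0)^{\frac q{q+1}}\,\|v(t)-u_\ast\|,
\]
and $v$ is continuous in time. The condition can fail if $E$ jumps outward exactly
at $t=0$. An example is $\Omega=B_2$, $E=(B_1\times\{0\})\cup(B_2\times(0,T))$ and
$v=u_\ast+\varphi$ with $0\ne\varphi\in C_0^\infty(B_2\setminus\overline{B_1})$.
For such domains \eqref{eq:VI} is the appropriate formulation.
\end{remark}

The bound on the time derivative in \cite[Theorem~2.4]{SSSS2} is stated for the
particular solution constructed there. It follows from the variational inequality
alone, so it survives the change of construction.

\begin{proposition}\label{prop:derivative}
Assume \eqref{eq:data} and \eqref{eq:f}. Let $u$ be any variational solution, or
the map from Theorem~\ref{thm:main}\,\textup{(ii)}. Then
\[
 \bigg|\iint_E\pw{u}\cdot\partial_t\varphi\dx\dt\bigg|
 \le c(p,q,L)\,K^{\frac{p-1}p}\,\|\varphi\|_{L^p(0,T;W^{1,p}(\Omega))}
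\]
for all $\varphi\in C_0^\infty(E\cap\{t>0\})$, where
\[
 K:=T\big(\|u_\ast\|_{W^{1,p}(\Omega)}^p+\|G\|_{L^1(\Omega)}\big)
 +\|u_o\|_{L^{q+1}(E^0)}^{q+1}+\|u_\ast\|^{q+1}.
\]
\end{proposition}

We do not revisit the results of \cite{SSSS2} on continuity in time.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains one elementary lemma and lists the textbook
facts that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
There we derive the discrete inequality \eqref{eq:step} and test it three times:
with $u_\ast$ for the energy bounds, with a cut-off of an earlier step for
compactness, and with time averages of $v$ for \eqref{eq:VI}. The two
propositions play no role in the existence proof and are treated in
Sections~\ref{sec:necessary} and~\ref{sec:derivative}.

\section{Preliminaries}\label{sec:prelim}
\subsection{A technical lemma}
The function $\bb$ is continuous and positively homogeneous of degree $q+1$. Since
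$|\cdot|^{q+1}$ is strictly convex, $\bb[y,z]\ge0$, with equality if and only if
$y=z$.

\begin{lemma}
For all $y,z,w\in\R^N$ we have
\begin{equation}\label{eq:three}
 \bb[y,w]-\bb[z,w]=\bb[y,z]+(\pw{z}-\pw{y})\cdot(w-z).
\end{equation}
Moreover, for every $\eps>0$ there is $c_\eps=c_\eps(q)>0$ such that
\begin{equation}\label{eq:eps}
 |y-z|^{q+1}\le\eps|z|^{q+1}+c_\eps\bb[y,z]\qquad\text{for all }y,z\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:three} are affine in $w$ with gradient $\pw{z}-\pw{y}$,
and they agree at $w=z$. By homogeneity, it suffices to prove \eqref{eq:eps} on
the set where $|y|+|z|=1$ and $|y-z|^{q+1}\ge\eps|z|^{q+1}$. This set is compact
and does not meet the diagonal, so $\bb$ has a positive minimum $m$ on it. As
$|y-z|\le1$ there, we can take $c_\eps=1/m$.
\end{proof}

\subsection{Standard tools}\label{sec:tools}
By \eqref{eq:f} and Poincar\'e's inequality, there is a constant $c$, depending
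only on the data, with
\begin{equation}\label{eq:F}
 \|w\|_{W^{1,p}(\Omega)}^p\le c\big(1+F(w)\big)\quad\text{and}\quad
 F(w)\le c\big(1+\|w\|_{W^{1,p}(\Omega)}^p\big)
\end{equation}
for all $w\in W^{1,p}_{u_\ast}(\Omega)$. The functional $F$ is convex and, by
Fatou's lemma, lower semicontinuous on $W^{1,p}(\Omega)$. Hence it is weakly lower
semicontinuous. The same holds for $w\mapsto\int_0^\tau F(w)\dt$ on
$L^p(0,T;W^{1,p}(\Omega))$.

The map $w\mapsto\pw{w}$ is continuous from $L^{q+1}$ to $L^{(q+1)/q}$. For
$z\in L^{q+1}(\Omega)$, the functional $\BB[z,\cdot]$ is convex, coercive and of
class $C^1$ on $L^{q+1}(\Omega)$, and its derivative at $w$ is $\pw{w}-\pw{z}$.

Lastly, we need the Kolmogorov--Riesz theorem in its local form, which follows from
\cite[Theorem~4.26]{Brezis} by cutting off. Let $U\subset\R^d$ be open and let
$(g_\ell)$ be bounded in $L^1(U)$. If each point of $U$ has a neighborhood
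$Q\Subset U$ with
\begin{equation}\label{eq:KR}
 \lim_{\sigma\to0}\,\sup_\ell\|g_\ell(\cdot+\sigma)-g_\ell\|_{L^1(Q)}=0,
\end{equation}
then $(g_\ell)$ is relatively compact in $L^1_{\mathrm{loc}}(U)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Construction of the approximations}
For $\ell\in\N$ let $h:=T/\ell$, $t_i:=ih$ and $I_i:=[t_{i-1},t_i)$. On
$X:=W^{1,p}_{u_\ast}(\Omega)\cap L^{q+1}(\Omega)$ we consider the non-negative
convex functionals
\[
 \Phi_i(w):=hF(w)+\frac1h\iint_{(\Omega\times I_i)\setminus E}
 |w(x)-u_\ast(x)|^{q+1}\dx\dt,\qquad i=1,\dots,\ell.
\]
Starting from $z_0:=u_o$, we choose $z_i$ as a minimizer of
\[
 X\ni w\mapsto\Phi_i(w)+\BB[z_{i-1},w].
\]
It exists by the direct method: the functional is convex, lower semicontinuous and
coercive, and $X$ is a closed affine subspace of the reflexive space
$W^{1,p}(\Omega)\cap L^{q+1}(\Omega)$. We set
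\[
 u_\ell(t):=z_i\qquad\text{for }t\in I_i,\quad i=1,\dots,\ell.
\]
Minimality will be used only through the following inequality.

\begin{lemma}\label{lem:step}
For all $w\in X$ and $i=1,\dots,\ell$ we have
\begin{equation}\label{eq:step}
 \BB[z_i,w]+\Phi_i(z_i)\le\BB[z_{i-1},w]+\Phi_i(w).
\end{equation}
\end{lemma}

\begin{proof}
Compare $z_i$ with $z_i+\theta(w-z_i)$, $\theta\in(0,1)$, use the convexity of
$\Phi_i$, divide by $\theta$ and let $\theta\downarrow0$. The result is
\[
 \Phi_i(z_i)-\Phi_i(w)\le\int_\Omega(\pw{z}_i-\pw{z}_{i-1})\cdot(w-z_i)\dx.
\]
By \eqref{eq:three} and $\bb\ge0$, the right-hand side is at most
$\BB[z_{i-1},w]-\BB[z_i,w]$.
\end{proof}

\subsection{Energy estimates and boundary values}
We take $w=u_\ast$ in \eqref{eq:step} and sum over $i$. Since
$\Phi_i(u_\ast)=hF(u_\ast)$, we obtain, with $M:=\BB[u_o,u_\ast]+TF(u_\ast)$,
\begin{gather}
 \sup_{t\in[0,T)}\BB[u_\ell(t),u_\ast]\le M,\label{eq:energy1}\\
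 \int_0^TF(u_\ell)\dt
 +\frac1h\iint_{\Omega_T\setminus E}|u_\ell-u_\ast|^{q+1}\dx\dt\le M.
 \label{eq:energy2}
\end{gather}
In view of \eqref{eq:eps} and \eqref{eq:F}, the sequence $(u_\ell-u_\ast)$ is
bounded in $L^\infty(0,T;L^{q+1}(\Omega))$ and in $L^p(0,T;W^{1,p}_0(\Omega))$.
A subsequence converges, weakly$^\ast$ in the first space and weakly in the second,
to a limit that we denote by $u-u_\ast$. We never relabel subsequences. By
\eqref{eq:energy2},
\begin{equation}\label{eq:outside}
 u_\ell\to u_\ast\quad\text{strongly in }L^{q+1}(\Omega_T\setminus E).
\end{equation}
Thus $u=u_\ast$ a.e.~in $\Omega_T\setminus E$, and so
$u\in L^\infty(0,T;L^{q+1}(\Omega))\cap V^p_q(E)$.

\subsection{Convergence almost everywhere}
Fix a point $(x_o,t_o)$ of the open set $U:=E\cap\{t>0\}$. Choose $r>0$ with
$B_{2r}(x_o)\times(t_o-3r,t_o+3r)\subset E$, and put $J:=(t_o-r,t_o+r)$. In this
subsection, $c$ depends only on $r$ and the data.

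\begin{lemma}\label{lem:shift}
If $h<r$ and $0<s<r$, then
\[
 \int_J\int_{B_r(x_o)}\bb[u_\ell(t+s),u_\ell(t)]\dx\dt\le c\,(s+h).
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_0^\infty(B_{2r}(x_o),[0,1])$ satisfy $\eta=1$ on $B_r(x_o)$ and
$|D\eta|\le2/r$. Given $t\in J$, let $j\le k$ be the indices with $t\in I_j$ and
$t+s\in I_k$. Then $(k-j)h\le s+h$. We use the test map
\[
 w:=\eta z_j+(1-\eta)u_\ast\in X,
\]
which satisfies $F(w)\le c(1+F(z_j))$ by \eqref{eq:F}. For $j<i\le k$ we have
$I_i\subset(t,t+s+h)$, hence $B_{2r}(x_o)\times I_i\subset E$. As $w=u_\ast$
outside $B_{2r}(x_o)$, the penalty vanishes and $\Phi_i(w)=hF(w)$. Summing
\eqref{eq:step} over these $i$ gives
\[
 \BB[z_k,w]-\BB[z_j,w]\le c\,(s+h)\big(1+F(z_j)\big).
\]
By \eqref{eq:three}, the integrand on the left is affine in $w$. Therefore
\[
 \bb[z_k,w]-\bb[z_j,w]
 =\eta\,\bb[z_k,z_j]+(1-\eta)\big(\bb[z_k,u_\ast]-\bb[z_j,u_\ast]\big).
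\]
With $g(t):=\int_\Omega(1-\eta)\,\bb[u_\ell(t),u_\ast]\dx$, the last two formulas
say that
\[
 \int_\Omega\eta\,\bb[u_\ell(t+s),u_\ell(t)]\dx
 \le c\,(s+h)\big(1+F(u_\ell(t))\big)+g(t)-g(t+s).
\]
We integrate over $t\in J$. The first term on the right is controlled by
\eqref{eq:energy2}. Since $0\le g\le M$ by \eqref{eq:energy1}, the other two
contribute
\[
 \int_J\big(g(t)-g(t+s)\big)\dt
 =\int_{t_o-r}^{t_o-r+s}g\dt-\int_{t_o+r}^{t_o+r+s}g\dt\le Ms.\qedhere
\]
\end{proof}

Let $\eps>0$. By \eqref{eq:eps} and the lemma,
\[
 \int_J\int_{B_r(x_o)}|u_\ell(t+s)-u_\ell(t)|^{q+1}\dx\dt
 \le c\,\eps+c\,c_\eps(s+h)\le3c\,\eps
\]
whenever $0<s,h<\min\{r,\eps/c_\eps\}$. The restriction on $h$ excludes only
finitely many $\ell$, and for each of those the left-hand side tends to zero as
$s\downarrow0$. Hence it tends to zero uniformly in $\ell$. For shifts in space by
$|y|<r$ we have
\[
 \int_J\int_{B_r(x_o)}|u_\ell(x+y,t)-u_\ell(x,t)|\dx\dt
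 \le|y|\,\|Du_\ell\|_{L^1(\Omega_T)}\le c\,|y|.
\]
Together these facts give \eqref{eq:KR} for $(u_\ell)$ on
$Q=B_{r/2}(x_o)\times(t_o-\frac r2,t_o+\frac r2)$. So $(u_\ell)$ is relatively
compact in $L^1_{\mathrm{loc}}(U)$, and it converges there to its weak limit $u$.
Taking \eqref{eq:outside} into account, we pass to a subsequence with
$u_\ell\to u$ a.e.~in $\Omega_T$.

This has two consequences. First, $(\pw{u}_\ell)$ is bounded in
$L^{(q+1)/q}(\Omega_T)$ and converges a.e., whence
\begin{equation}\label{eq:weak-power}
 \pw{u}_\ell\rightharpoonup\pw{u}\quad\text{weakly in }L^{(q+1)/q}(\Omega_T).
\end{equation}
Second, by Fubini's theorem there is a null set $Z\subset(0,T)$ such that
\begin{equation}\label{eq:slices}
 u_\ell(\tau)\to u(\tau)\quad\text{a.e.~in $\Omega$, for every }
 \tau\in(0,T)\setminus Z.
\end{equation}

\subsection{The variational inequality}
Fix a comparison map $v$ and $\tau\in(0,T)\setminus Z$. For $h<T-\tau$, the Steklov
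average
\[
 v_h(t):=\frac1h\int_t^{t+h}v(s)\ds
\]
belongs to $C^1([0,\tau];L^{q+1}(\Omega))$, and $\partial_tv_h$ is the Steklov
average of $\partial_tv$. Thus, as $h\downarrow0$,
\begin{equation}\label{eq:steklov}
 v_h\to v\ \text{ in }C^0\big([0,\tau];L^{q+1}(\Omega)\big),\qquad
 \partial_tv_h\to\partial_tv\ \text{ in }L^{q+1}(\Omega_\tau).
\end{equation}
Let $k$ be the index with $\tau\in I_k$. For $i\le k$ we test \eqref{eq:step} with
$w_i:=v_h(t_{i-1})\in X$, which is the mean of $v$ over $I_i$. By H\"older's
inequality,
\[
 \|w_i-v(t)\|^{q+1}\le\bigg(\int_{I_i}\|\partial_tv(s)\|\ds\bigg)^{q+1}
 \le h^q\int_{I_i}\|\partial_tv(s)\|^{q+1}\ds\qquad\text{for }t\in I_i.
\]
In the penalty term we may replace $u_\ast$ by $v$, because the two agree
a.e.~outside $E$. Applying Jensen's inequality to $F$, we find that
\begin{equation}\label{eq:Phi-w}
 \Phi_i(w_i)\le\int_{I_i}F(v)\dt+h^q\int_{I_i}\|\partial_tv\|^{q+1}\dt.
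\end{equation}
With $\tau_i:=\min\{t_i,\tau\}$, the chain rule for $t\mapsto\BB[z_i,v_h(t)]$ yields
\[
 \BB[z_i,v_h(\tau_i)]-\BB[z_i,w_i]
 =\int_{t_{i-1}}^{\tau_i}\!\int_\Omega
  \partial_tv_h\cdot(\pw{v}_h-\pw{u}_\ell)\dx\dt.
\]
Adding this to \eqref{eq:step} and using $\Phi_i(z_i)\ge hF(z_i)$, we get
\begin{align*}
 &\BB[z_i,v_h(\tau_i)]-\BB[z_{i-1},v_h(t_{i-1})]+hF(z_i)\\
 &\qquad\le\Phi_i(w_i)+\int_{t_{i-1}}^{\tau_i}\!\int_\Omega
  \partial_tv_h\cdot(\pw{v}_h-\pw{u}_\ell)\dx\dt.
\end{align*}
The terms involving $\BB$ telescope when we sum over $i=1,\dots,k$. By
\eqref{eq:Phi-w} and $\tau<t_k\le\tau+h$, we arrive at
\begin{align*}
 \BB[u_\ell(\tau),v_h(\tau)]+\int_0^\tau F(u_\ell)\dt
 &\le\int_0^{\tau+h}F(v)\dt
  +\iint_{\Omega_\tau}\partial_tv_h\cdot(\pw{v}_h-\pw{u}_\ell)\dx\dt\\
 &\quad+\BB[u_o,v_h(0)]+h^q\|\partial_tv\|_{L^{q+1}(\Omega_T)}^{q+1}.
\end{align*}
Now let $\ell\to\infty$ along a further subsequence for which
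$v_h(\tau)\to v(\tau)$ a.e.~in $\Omega$; this affects neither $u$ nor $Z$. By
\eqref{eq:weak-power} and \eqref{eq:steklov}, the right-hand side converges to the
right-hand side of \eqref{eq:VI}. On the left we use \eqref{eq:slices} and Fatou's
lemma for the first term, and weak lower semicontinuity for the second. This
proves (i).

For (ii), the choice of the initial datum and \eqref{eq:t0} turn the last term of
\eqref{eq:VI} into $\int_{E^0}\bb[u_o,v(0)]\dx$. Almost everywhere in
$\Omega_T\setminus E$ we have $u=v$, and hence also $Du=Dv$. So the time term
vanishes there, and the two finite integrals of $f$ over $\Omega_\tau\setminus E$
cancel. Since $\bb\ge0$, we may restrict the first term of \eqref{eq:VI} to
$E^\tau$. This gives \eqref{eq:VI-E} and completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition \ref{prop:necessary}}\label{sec:necessary}
Suppose that $u$ satisfies Definition~\ref{def:sol}, and let $v$ be any comparison
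map. We have to show \eqref{eq:t0}. Since $u\in L^\infty(0,T;L^{q+1}(\Omega))$, the
functionals $\BB[u(\tau),\cdot]$ are Lipschitz on bounded subsets of
$L^{q+1}(\Omega)$, uniformly for a.e.~$\tau$. In particular,
\[
 \Lambda(a):=\esslimsup_{\tau\downarrow0}\BB[u(\tau),a]
\]
is continuous in $a\in L^{q+1}(\Omega)$. Let $\varphi\in C_0^\infty(E^0)$. As $E$ is
relatively open, $\spt\varphi\times[0,\delta]\subset E$ for some $\delta>0$. Hence
$v+(1-t/\delta)_+\varphi$ is a comparison map, and it agrees with $u$ a.e.~outside
$E$. Inserting it into \eqref{eq:VI-E} and letting $\tau\downarrow0$, we obtain
\[
 \Lambda\big(v(0)+\varphi\big)\le\int_{E^0}\bb[u_o,v(0)+\varphi]\dx.
\]
Now let $\varphi\to(u_o-v(0))\chi_{E^0}$ in $L^{q+1}(\Omega)$. It follows that
$\Lambda(a_v)=0$ for $a_v:=u_o\chi_{E^0}+v(0)\chi_{\Omega\setminus E^0}$. By
\eqref{eq:eps}, $a_v$ is the essential limit of $u(\tau)$ in $L^{q+1}(\Omega)$ as
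$\tau\downarrow0$, so it does not depend on $v$. Since $u_\ast$ is itself a
comparison map, $a_v=a_{u_\ast}$, which is \eqref{eq:t0}.\qed

\section{Proof of Proposition \ref{prop:derivative}}\label{sec:derivative}
For $\lambda\in\R$, the comparison map $v=u_\ast+\lambda\varphi$ satisfies
\eqref{eq:t0}. We use it in \eqref{eq:VI-E} with $\tau$ so close to $T$ that
$\spt\varphi\subset\Omega_\tau$. The integral of
$\partial_tv\cdot\pw{v}=\frac1{q+1}\partial_t|v|^{q+1}$ vanishes, and the left-hand
side of \eqref{eq:VI-E} is non-negative. By \eqref{eq:f} and Young's inequality, we
are left with
\begin{align*}
 \lambda\iint_E\pw{u}\cdot\partial_t\varphi\dx\dt
 &\le\int_0^TF(u_\ast+\lambda\varphi)\dt+\int_{E^0}\bb[u_o,u_\ast]\dx\\
 &\le c(p,q,L)\Big(K+|\lambda|^p\|\varphi\|_{L^p(0,T;W^{1,p}(\Omega))}^p\Big).
\end{align*}
Choose the sign of $\lambda$ so that the left-hand side is non-negative, divide by
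$|\lambda|$, and take the infimum over $|\lambda|>0$. This gives the claim.\qed

\end{document}
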